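# Demailly's integrability theorem via Fatou's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demailly proved that on a compact Kähler manifold, the kernel of a holomorphic $p$-form with values in the dual of a pseudo-effective line bundle is a foliation, and that the bundle is flat along its leaves. We prove the full theorem from one local inequality, which follows from the Leibniz rule and Fatou's lemma. The proof needs neither Bedford–Taylor theory nor global regularisation of metrics. The same inequality applies to some non-Kähler manifolds, and gives a short proof of the extension to klt spaces due to Cao and Höring.

## 1. The theorem, earlier work, and what is new

Let $X$ be a connected complex manifold of dimension $n$. Let $L$ be a pseudo-effective line bundle on $X$. This means that $L$ has a singular Hermitian metric $h=e^{-\varphi}$ whose local weights $\varphi$ are plurisubharmonic (psh) and not identically $-\infty$. Fix any such metric.

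In a trivialisation of $L$, a section $\theta\in H^0(X,\Omega^p_X\otimes L^{-1})$ is an ordinary holomorphic $p$-form. Put
$$D\theta=\partial\theta+\partial\varphi\wedge\theta,\qquad \mathcal S_\theta=\{\xi\in T_X:\ i_\xi\theta=0\}.$$

**Theorem (Demailly [Dem02]).** *Let $X$ be compact Kähler, let $0\le p\le n$, and let $\theta\neq0$. Then:*

1. *$D\theta=0$ and $\partial\bar\partial\varphi\wedge\theta=0$ as currents.*
2. *$[\mathcal S_\theta,\mathcal S_\theta]\subset\mathcal S_\theta$.*
3. *$(L,h)$ is flat along the leaves. That is, in any chart in which $\mathcal S_\theta$ is generated by $\partial/\partial z_{r+1},\dots,\partial/\partial z_n$, we have $\partial^2\varphi/\partial z_j\partial\bar z_l=0$ for all $j,l>r$.*

Parts 2 and 3 are the Main Theorem of [Dem02]. Part 1 is established in its proof.

### Earlier work

The simplest earlier proof of the full theorem that I know is Demailly's. He integrates by parts on $X$ to equate $\|D\theta\|^2$ with minus a curvature integral. For smooth $h$ this is immediate, so the difficulty lies in the singularities of $h$. He handles them in three steps:

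- **(a)** He shows that $e^\varphi\,\partial\bar\partial\varphi$ and $e^\varphi\,\partial\varphi\wedge\bar\partial\varphi$ have locally finite mass.
- **(b)** He approximates $h$ on all of $X$ by smooth metrics with curvature at least $-C\omega$, using [Dem92] or a gluing argument.
- **(c)** He passes to the limit in three nonlinear expressions in the weights, using the convergence theorems of Bedford and Taylor [BT76, BT82].

Later work extends the statement. Touzet [Tou16, Theorem 5] treats logarithmic $1$-forms. Cao and Höring [CH] treat klt spaces, and use Demailly's integration by parts as an input. Broder and Popovici [BP] prove variants for contact-type forms under partial positivity assumptions, using a local regularisation theorem for $m$-psh functions.

### What is new

The proof below removes (a), (b) and (c). It replaces Demailly's global identity with an inequality in which both derivatives fall on a test form.

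This inequality is additive in the test form, so it suffices to prove it in one chart. In a chart, convolution loses no positivity, so the curvature term can be discarded *before* taking the limit. Fatou's lemma and dominated convergence handle the two remaining terms. The product $e^\varphi\,\partial\bar\partial\varphi$ is never formed for a singular weight, and Stokes' formula is applied only to smooth forms.

The contribution is this treatment of the singular metric and its use in Section 3. The individual ingredients are classical:

- Identity (2) below is the line bundle case of the $\partial\bar\partial$-Bochner formula of Siu [Siu82], in the form used by Berndtsson [Ber09].
- Raufi [Rau15] uses positivity of such an $i\partial\bar\partial$ to define Nakano negativity for singular metrics.
- I recall a related Stokes argument, for forms already known to define a foliation, from [BPT06].
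- The deduction of parts 2 and 3 from part 1 is essentially Demailly's, arranged here to cover the zeros of $\theta$ too.

## 2. The proof

### Conventions

We use two textbook facts about a psh function $\varphi\not\equiv-\infty$ on a domain in $\mathbb C^n$.

- **(F1)** The function $\varphi$ and its first distributional derivatives are locally integrable [GZ17, Theorem 1.48]. This holds for all subharmonic functions, because the Newton kernel has locally integrable gradient. It is what gives $D\theta$ a meaning.
- **(F2)** On relatively compact subsets, the convolutions $\varphi_\varepsilon=\varphi*\rho_\varepsilon$ with a standard radial mollifier are smooth and psh, and decrease to $\varphi$ as $\varepsilon\downarrow0$ [DemB, Chapter I, §5].

Since $\partial\varphi_\varepsilon=(\partial\varphi)*\rho_\varepsilon$, (F1) and Lebesgue's differentiation theorem give $\partial\varphi_\varepsilon\to\partial\varphi$ almost everywhere.

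For a $(q,0)$-form $\alpha$, write $Q(\alpha)=i^{q^2}\alpha\wedge\bar\alpha$. A change of trivialisation replaces $(\theta,\ D\theta,\ e^\varphi)$ by $(g\theta,\ gD\theta,\ |g|^{-2}e^\varphi)$. So $e^\varphi Q(\theta)$ and $e^\varphi Q(D\theta)$ are globally defined.

The theorem is trivial for $p=n$, so let $k=n-p-1\ge0$. Call a real $(k,k)$-form $\beta$ *positive* if $Q(\alpha)\wedge\beta\ge0$ for every $(p+1,0)$-covector $\alpha$. Call it *strictly positive* if the inequality is strict whenever $\alpha\ne0$. For a Hermitian metric $\omega$, the form $\omega^k$ is strictly positive, since $Q(\alpha)\wedge\omega^k/k!=|\alpha|^2\,\omega^n/n!$.

### The inequality

**Lemma.** *On any complex manifold $X$, every smooth, compactly supported, positive $(k,k)$-form $\beta$ satisfies*
$$\int_X e^\varphi Q(D\theta)\wedge\beta\ \le\ \int_X e^\varphi Q(\theta)\wedge i\partial\bar\partial\beta. \tag{1}$$

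*Proof.* Both sides are additive in $\beta$. By a partition of unity, we may assume that $\beta$ is supported in a chart on which $L$ is trivial.

Suppose first that $\varphi$ is smooth. We have $\partial(e^\varphi\theta)=e^\varphi D\theta$. Since $\theta$ is holomorphic, we also have
$$\bar\partial(e^\varphi\theta\wedge\bar\theta)=(-1)^p\,e^\varphi\theta\wedge\overline{D\theta},\qquad \partial\,\overline{D\theta}=\partial\bar\partial\varphi\wedge\bar\theta .$$
Applying $i^{p^2+1}\partial$ to the first of these two formulas gives
$$i\partial\bar\partial\big(e^\varphi Q(\theta)\big)=e^\varphi Q(D\theta)+e^\varphi\, i\partial\bar\partial\varphi\wedge Q(\theta). \tag{2}$$
At each point, $i\partial\bar\partial\varphi$ is a sum of terms $i\gamma\wedge\bar\gamma$ with $\gamma$ of type $(1,0)$, and $i\gamma\wedge\bar\gamma\wedge Q(\theta)=Q(\gamma\wedge\theta)$. So the last term of (2) has nonnegative product with $\beta$. Multiply (2) by $\beta$, drop that term, and integrate by parts twice. This gives (1).

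For general $\varphi$, apply the smooth case to $\varphi_\varepsilon$:
$$\int e^{\varphi_\varepsilon}\,Q(\partial\theta+\partial\varphi_\varepsilon\wedge\theta)\wedge\beta\ \le\ \int e^{\varphi_\varepsilon}\,Q(\theta)\wedge i\partial\bar\partial\beta .$$
Let $\varepsilon\downarrow0$ along a sequence. On the left, the integrands are nonnegative and converge almost everywhere, so Fatou's lemma applies. On the right, $e^{\varphi_\varepsilon}$ decreases to $e^\varphi$, so dominated convergence applies. This proves (1). ∎

### Proof of the Theorem

**Part 1.** Let $\omega$ be a Kähler form and take $\beta=\omega^k$. The right side of (1) is zero. Since $\beta$ is strictly positive and $e^\varphi>0$ almost everywhere,
$$d\theta=\partial\theta=-\partial\varphi\wedge\theta\quad\text{almost everywhere.} \tag{3}$$
By (F1), this is an identity of currents. Applying $\bar\partial$ gives $\partial\bar\partial\varphi\wedge\theta=0$.

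**Part 2.** Let $\xi,\eta$ be local sections of $\mathcal S_\theta$. By Cartan's formula and (3), the Lie derivative of $\theta$ satisfies
$$\mathcal L_\xi\theta=i_\xi\, d\theta=-(\xi\varphi)\,\theta\quad\text{almost everywhere.} \tag{4}$$
Hence the holomorphic form
$$i_{[\xi,\eta]}\theta=\mathcal L_\xi(i_\eta\theta)-i_\eta(\mathcal L_\xi\theta)$$
vanishes almost everywhere, and so vanishes identically.

**Part 3.** In the given chart, choose a coefficient $f\not\equiv0$ of $\theta$. For $j>r$, equation (4) with $\xi=\partial/\partial z_j$ gives $\partial f/\partial z_j=-f\,\partial\varphi/\partial z_j$. Thus
$$\frac{\partial}{\partial z_j}\big(\varphi+\log|f|^2\big)=0\qquad(j>r)$$
almost everywhere, and hence as distributions by (F1). The complex Hessians of $\varphi$ and $\log|f|^2$ in the variables $z_{r+1},\dots,z_n$ therefore sum to zero. Both are positive semidefinite, so both vanish. ∎

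*Remark.* Part 3 also holds leaf by leaf. In these coordinates the functions $\varphi_\varepsilon$ are pluriharmonic on every plaque and decrease to $\varphi$. By Harnack's theorem, the restriction of $\varphi$ to each plaque is pluriharmonic or identically $-\infty$.

## 3. Two further consequences of the Lemma

This section is not needed for the Theorem.

### Non-Kähler manifolds

The Kähler form was used only to supply $\beta$ in Part 1. So the same proof gives the following.

**Corollary A.** *The conclusions of the Theorem hold on every compact complex manifold that carries a smooth, strictly positive $(n-p-1,n-p-1)$-form $\beta$ with $\partial\bar\partial\beta=0$. In particular, they hold:*

- *for $p=n-1$, on every compact complex manifold;*
- *for $p=n-2$, if some Hermitian metric satisfies $\partial\bar\partial\omega=0$;*
- *for $p=1$, if some Hermitian metric satisfies $\partial\bar\partial(\omega^{n-2})=0$.*

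Metrics of the last kind are called astheno-Kähler. For trivial $L$, that case is an observation of Jost and Yau [JY93]. Some hypothesis on $X$ is necessary, as the contact form $dz-x\,dy$ on the Iwasawa manifold shows.

### Spaces with klt singularities

**Corollary B (Cao–Höring [CH, Theorem 1.2]).** *Let $(Y,\omega)$ be a connected normal compact Kähler space with klt singularities. Let $\mathcal A$ be a reflexive sheaf of rank one. Assume that some reflexive power $\mathcal A^{[m]}$, $m\geq1$, is a line bundle carrying a singular metric with psh weights. Let $\theta$ be a nonzero holomorphic section of $\Omega^p\otimes\mathcal A^{-1}$ on $Y_{\rm reg}$. Then conclusions 1–3 hold on $Y_{\rm reg}$, for the induced metric on $\mathcal A$.*

Cao and Höring work on a global resolution, where $\theta$ may acquire logarithmic poles. They control these poles by an analysis of residues and by cut-off estimates [CH, §§3–4]. Since (1) is local, we can instead use local covers on which no poles occur. We need two results, both also used in [CH].

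- **Index-one covers** [KM98, Definitions 2.52 and 5.19, Proposition 5.20]. Suppose $\sigma$ generates $\mathcal A^{[m]}$ on an open set $U\subset Y$. The space of $m$-th roots of $\sigma$ is an unramified cover of $U_{\rm reg}$ of degree $m$. It extends to a finite cover $Z\to U$ with $Z$ normal and klt, possibly disconnected.
- **Extension of forms** [KS21, Corollary 1.8]. A holomorphic form on the regular locus of a klt complex space extends holomorphically to any resolution of singularities.

*Proof of Corollary B.* We may assume $p<n=\dim Y$. Take $U,\sigma,Z$ as above, and let $\psi$ be the psh weight of the metric in the frame $\sigma$. Let $M\to Z$ be a resolution, and let $\pi:M\to U$ be the composite map, which is proper.

Over $U_{\rm reg}$, the tautological $m$-th root of $\sigma$ trivialises the pull-back of $\mathcal A$ to $Z$. In this frame, $\theta$ is an ordinary holomorphic $p$-form, defined outside an analytic subset of $Z$ of codimension at least two. By Hartogs' theorem and the extension theorem, it extends holomorphically to $M$. The weight in this frame is $\frac1m\psi\circ\pi$, which is psh on $M$.

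Let $\chi\ge0$ be smooth with compact support in $U$. Apply the Lemma on $M$ to the positive form $\beta=\pi^*(\chi\,\omega^k)$. Outside sets of measure zero, $\pi$ is a covering of degree $m$. Dividing by $m$, we obtain
$$\int_{Y_{\rm reg}}\chi\,e^\varphi Q(D\theta)\wedge\omega^k\ \le\ \int_{Y_{\rm reg}}e^\varphi Q(\theta)\wedge i\partial\bar\partial\chi\wedge\omega^k .$$
The right side converges absolutely, because its integrand pulls back to a bounded form with compact support on $M$.

Now sum over a finite partition of unity on $Y$ subordinate to such sets $U$. The right sides add up to zero, so $D\theta=0$ almost everywhere on $Y_{\rm reg}$. This is (3), and the rest of the proof of the Theorem is local. ∎
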